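\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\oJ}{\overline{\mathcal J}}
\newcommand{\sJ}{\mathcal J^*}
\newcommand{\cS}{\mathcal S}
\newcommand{\oS}{\overline S}
\newcommand{\ow}{\overline w}
\newcommand{\oI}{\overline I}
\newcommand{\vi}{\mathbf i}
\newcommand{\lk}{l'_{[k]}}

\title{A short proof of the Reduction Theorem for lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
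The lattice cohomology of a negative definite plumbing tree is defined on a
lattice with one coordinate for each vertex. By the Reduction Theorem of
L\'aszl\'o and N\'emethi, the coordinates of the `bad' vertices are enough to
compute it. We give a short self--contained proof, for every set of bad
vertices and every $spin^c$--structure, at the level of homotopy types.

The main point is that a rectangle of width at most one in the bad directions
meets each sublevel space of the weight function in an empty or contractible
set. This follows directly from Artin's criterion of rationality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected negative definite plumbing graph whose plumbed
3--manifold $M$ is a rational homology sphere. A $spin^c$--structure of $M$
determines a quadratic weight function $\chi$ on $\Z^s$, where $s$ is the
number of vertices of $G$. The unit cubes whose vertices all have weight at
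most $N$ form a space $S_N\subset\R^s$. N\'emethi's {\it lattice cohomology}
\cite{OSZINV,Nlat} is the graded $\Z[U]$--module $\bigoplus_N H^*(S_N,\Z)$.

Suppose that $G$ becomes rational when the Euler numbers of $\nu$ of its
vertices, called {\it bad}, are decreased. L\'aszl\'o and N\'emethi
\cite[\S 3.3]{LN} constructed a weight function $\ow$ on $\Z_{\geq0}^\nu$ and
proved the following (see \ref{th:red} for the precise statement).

\medskip
\noindent{\bf Reduction Theorem:}
$\bH^*(\R^s,\chi)\cong\bH^*([0,\infty)^\nu,\ow)$.
\medskip

The cases $\nu\leq1$ go back to \cite{OSZINV,Nlat}. The resulting vanishing of
$\bH^q$ for $q\geq\nu\geq1$ also follows from surgery exact sequences
\cite{Nexseq}. For further accounts see the thesis \cite{Lthesis} and the
monograph \cite{Book}. We know of no earlier proof for arbitrary $\nu$ that
departs from the route of \cite{LN}, although we were not able to check the
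text of \cite{Book}. The analytic reduction theorems of \cite{AN,NS} concern
other weight functions.

\subsection{}
The proof in \cite{LN} studies the projection $\phi$ of $S_N$ to the bad
coordinates, and shows that its fibre over an {\it interior} point of a cube
$Q$ is non--empty and contractible. To find a point in this fibre one needs a
single choice of the remaining coordinates that works at all the vertices of
$Q$. This takes a long induction over decorated trees \cite[\S 4.5]{LN}. The
contraction then requires a selection procedure and detailed properties of
Laufer's computation sequences \cite[\S\S 3.2, 4.6, 4.7]{LN}.

We use instead the whole preimage of the {\it closed} cube $Q$. It is non--empty
by the definition of $\ow$. It is the part of $S_N$ lying in a rectangle of
width at most one in each bad direction, and we are free to contract it in the
bad directions too. The diagonal of such a rectangle satisfies Artin's
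inequality, and this forces the rectangle to shrink from its lowest or from its
highest corner, without increase of the weights (Proposition \ref{prop:key}).
A Mayer--Vietoris induction finishes the proof. The induction over trees, the
selection procedure, Laufer's criterion and the invariance under blow ups are
not needed.

\subsection{}
Several ingredients are known, and we reprove them for completeness. The
retraction of Lemma \ref{lem:shrink} and the passage to the first quadrant are
due to N\'emethi \cite[3.2.4, 3.3.4]{Nlat}. Proposition \ref{prop:x} is contained
in \cite[\S\S 3.1--3.2]{LN}. Artin's inequality is used in \cite[\S 4.4]{LN} to
find retractions in the non--bad directions, and cycles which are reduced along
the bad vertices are compared with the rational graph in \cite[\S 3.2]{LN} and
\cite[\S 4.6]{AN}. Testing a map on the preimages of closed cells is the
principle of Quillen's fibre theorem \cite{Q}, which is applied to lattice
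homology in \cite{NS}. What we believe to be new is Proposition \ref{prop:key},
with its comparison of two opposite corners, and its use for the reduction.

\subsection{}
Section \ref{s:2} fixes the notation. Section \ref{s:3} constructs $\ow$ and
states the theorem, which is proved in Section \ref{s:4}. The last two sections,
which the proof does not use, contain some consequences and an example.

\section{Review of the lattice cohomology}\label{s:2}

\subsection{Plumbing graphs}
Let $G$ be a negative definite plumbing tree with all genera zero, with vertex
set $\cJ$ and Euler numbers $e_j$. Its lattice $L=\Z^s$ has basis
$\{E_j\}_{j\in\cJ}$. Here $(E_j,E_j)=e_j$, and for $i\neq j$ the number
$(E_i,E_j)$ is $1$ or $0$ according as $i,j$ are adjacent or not. We write
$x=\sum_j m_j(x)E_j$ for $x\in L\otimes\R=\R^s$. Inequalities and minima are
taken coordinatewise, and $x<y$ means $x\leq y$, $x\neq y$.

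Let $L'\subset L\otimes\Q$ be the dual lattice, and define $k_{can}\in L'$ by
$(k_{can},E_j)=-e_j-2$. Each characteristic element $k\in k_{can}+2L'$ gives a
function
$$\chi_k:L\to\Z,\qquad \chi_k(x)=-(x,x+k)/2,$$
whose sublevel sets are finite by negative definiteness. Put
$\chi_{can}=\chi_{k_{can}}$.

\subsection{The lattice cohomology}\label{ss:lc}
Let $T$ be $\R^n$ or $[0,\infty)^n$, and let $w:T\cap\Z^n\to\Z$ have finite
sublevel sets. By a {\it cube} we mean a closed cell, of any dimension, of the
standard decomposition of $T$ into unit cubes. Its weight is the maximum of $w$
on its vertices. The cubes of weight at most $N$ form a finite complex
$S_N(T,w)$, and
$$\bH^q(T,w):=\bigoplus_{N\in\Z}H^q(S_N(T,w),\Z).$$
The $N$--th summand has degree $2N$, and $U$ acts by restriction from
$S_{N}(T,w)$ to $S_{N-1}(T,w)$. This agrees with the definition by a weighted
cochain complex, whose part of degree $2N$ is the cellular cochain complex of
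$S_N(T,w)$ \cite[3.1.12]{Nlat}. One sets $\bH^*(G,k):=\bH^*(\R^s,\chi_k)$.

\subsection{The distinguished representative}
The $spin^c$--structures of $M$ correspond to the classes
$[k]=k_{can}+2(l'+L)$, $l'\in L'$. Set
$$\cS':=\{y\in L':(y,E_j)\leq0\text{ for all }j\in\cJ\}.$$
The {\it distinguished representative} of $[k]$ is $k_r:=k_{can}+2\lk$, where
$\lk$ is the unique minimal element of $(l'+L)\cap\cS'$
\cite[5.4--5.5]{OSZINV}. Other representatives give the same module up to a
shift of degrees, because $\chi_{k+2l}(x-l)=\chi_k(x)-\chi_k(l)$ for $l\in L$.

From now on we fix $[k]$, and write $\chi:=\chi_{k_r}$ and
$S_N:=S_N(\R^s,\chi)$. For $x,d\in L$,
\begin{equation}\label{eq:add}
\chi(x+d)-\chi(x)=\chi_{can}(d)-(x+\lk,d).
\end{equation}
In particular, the increment of $\chi$ in the direction $j$ is the integer
\begin{equation}\label{eq:delta}
\Delta_j(x):=\chi(x+E_j)-\chi(x)=1-(x+\lk,E_j).
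\end{equation}
Since $(E_i,E_j)\geq0$ for $i\neq j$,
\begin{equation}\label{eq:mono}
x\leq y\ \text{ and }\ m_j(x)=m_j(y)\quad\Longrightarrow\quad
\Delta_j(x)\geq\Delta_j(y).
\end{equation}

\begin{lemma}\label{lem:neg}
If $x\in L$ and $x\not\geq0$, then there is an index $j$ with $m_j(x)<0$ and
$\Delta_j(x)\leq0$.
\end{lemma}

\begin{proof}
Put $a=\min\{x,0\}<0$. By the minimality of $\lk$ we have $a+\lk\notin\cS'$, so
$\Delta_j(a)\leq0$ for some $j$. As $\Delta_j(0)\geq1$, \eqref{eq:mono} excludes
$m_j(a)=0$. Hence $m_j(x)=m_j(a)<0$, and $\Delta_j(x)\leq\Delta_j(a)\leq 0$ by
\eqref{eq:mono}.
\end{proof}

\section{The lattice reduction}\label{s:3}

\subsection{Bad vertices and thin cycles}
A graph is {\it rational} if it satisfies Artin's criterion \cite{Artin}:
$\chi_{can}(d)>0$ for all $d\in L$ with $d>0$.

\begin{definition}
A subset $\oJ\subseteq\cJ$ is a set of {\it bad vertices} if $G$ becomes
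rational when the numbers $e_j$, $j\in\oJ$, are replaced by suitable integers
$e_j'\leq e_j$. A cycle $d\in L$ is then called {\it thin} if $d\geq0$ and
$m_j(d)\leq1$ for all $j\in\oJ$.
\end{definition}

We fix any set $\oJ$ of bad vertices, minimal or not. Put $\nu=|\oJ|$ and
$\sJ=\cJ\setminus\oJ$, and let $\phi:\R^s\to\R^\nu$ be the projection to the
coordinates in $\oJ$. The hypothesis on $\oJ$ enters only through the next lemma.

\begin{lemma}\label{lem:thin}
If $d>0$ is thin, then $\chi_{can}(d)>0$, and there is an index $j\in\cJ$ with
$m_j(d)>0$ and $(d-E_j,E_j)\leq1$.
\end{lemma}

\begin{proof}
By the definition of $k_{can}$,
\begin{equation}\label{eq:sum}
2\chi_{can}(d)=\sum_{j\in\cJ}m_j(d)\,\big(2-(d-E_j,E_j)\big).
\end{equation}
On the right, $e_j$ occurs with coefficient $-m_j(d)(m_j(d)-1)$, which is zero
for $j\in\oJ$. So the sum has the same value for $G$ as for the rational graph.
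It is therefore positive, and so is one of its terms.
\end{proof}

\subsection{The cycles $x(\vi)$}
The reduced weights are read from the following cycles.

\begin{proposition}\label{prop:x}
Let $\vi\in\Z_{\geq0}^\nu$. The set
$$A(\vi):=\{x\in L:\ \phi(x)=\vi,\ \ (x+\lk,E_j)\leq0\text{ for all }j\in\sJ\}$$
has a least element $x(\vi)$. Moreover, $x(\vi)\geq0$, and $x(\vi)$ minimizes
$\chi$ on $L\cap\phi^{-1}(\vi)$.
\end{proposition}

\begin{proof}
The inequalities defining $A(\vi)$ say that $\Delta_j(x)\geq1$ for $j\in\sJ$.
Among the finitely many minimizers of $\chi$ on $L\cap\phi^{-1}(\vi)$ choose
one, $z$, which is maximal for $\leq$. Then $z\in A(\vi)$. Also $z\geq0$, since
the index given by Lemma \ref{lem:neg} could lie neither in $\sJ$ nor in $\oJ$.

Take any $y\in A(\vi)$ and put $u=\min\{y,z\}$. Each coordinate of $u$ agrees
with that of $y$ or of $z$, so $u\in A(\vi)$ by \eqref{eq:mono}. The cycle
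$d=z-u\geq0$ is supported on $\sJ$; hence it is thin, and $(u+\lk,d)\leq0$. If
$d\neq0$, then \eqref{eq:add} and Lemma \ref{lem:thin} give $\chi(z)>\chi(u)$,
contrary to the choice of $z$. Thus $z=u\leq y$, and $z$ is the least element
of $A(\vi)$.
\end{proof}

\subsection{The statement}
As in \cite{LN}, define $\ow(\vi):=\chi(x(\vi))$ for $\vi\in\Z_{\geq0}^\nu$. Its
sublevel sets are finite, since $\vi\mapsto x(\vi)$ is injective. Put
$$S_N^+:=S_N\cap[0,\infty)^s,\qquad \oS_N:=S_N([0,\infty)^\nu,\ow).$$
The map $\phi$ sends each cube onto a cube, and the vertices of the first onto
the vertices of the second. By Proposition \ref{prop:x},
$\ow(\phi(x))\leq\chi(x)$ for every lattice point $x\geq0$. Hence
$\phi(S_N^+)\subseteq\oS_N$.

\begin{theorem}[Reduction Theorem]\label{th:red}
For every $N\in\Z$, the inclusion $S_N^+\hookrightarrow S_N$ and the projection
$\phi:S_N^+\to\oS_N$ are homotopy equivalences. They induce an isomorphism of
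graded $\Z[U]$--modules
$$\bH^*(G,k_r)\cong\bH^*([0,\infty)^\nu,\ow).$$
\end{theorem}

\section{The proof of the Reduction Theorem}\label{s:4}

\subsection{Shrinking rectangles}
For $a\leq b$ in $L$ put $R(a,b):=\{x\in\R^s:a\leq x\leq b\}$ and
$S_N(a,b):=S_N\cap R(a,b)$.

\begin{lemma}\label{lem:shrink}
Assume that $m_j(a)<m_j(b)$.
\begin{itemize}
\item[(a)] If $\Delta_j(a)\leq0$, then $S_N(a,b)$ deformation retracts onto
$S_N(a+E_j,b)$.
\item[(b)] If $\Delta_j(b-E_j)\geq0$, then $S_N(a,b)$ deformation retracts onto
$S_N(a,b-E_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F$ be the face $m_j=m_j(a)$ of $R(a,b)$. By \eqref{eq:mono},
$\chi(x+E_j)\leq\chi(x)$ at every lattice point $x\in F$. So for each cube $Q$
of $S_N\cap F$ the prism $Q+[0,1]E_j$ lies in $S_N(a,b)$. These prisms cover
$S_N(a,b)\setminus S_N(a+E_j,b)$. Therefore the homotopy which moves the
$j$--th coordinate $t$ linearly to $\max\{t,m_j(a)+1\}$ stays in $S_N(a,b)$, and
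it is the required retraction.

(b) By \eqref{eq:mono} applied to $x-E_j\leq b-E_j$, we have
$\chi(x-E_j)\leq\chi(x)$ at every lattice point $x$ of the face $m_j=m_j(b)$.
Now argue as in (a), in the direction $-E_j$.
\end{proof}

\begin{proposition}\label{prop:key}
If $b-a$ is thin, then $S_N(a,b)$ is empty or contractible.
\end{proposition}

\begin{proof}
We use induction on the sum of the coefficients of $d=b-a$. If $d=0$, the
rectangle is a point. Otherwise take $j$ as in Lemma \ref{lem:thin}. Then
$m_j(a)<m_j(b)$, and by \eqref{eq:delta}
$$\Delta_j(a)-\Delta_j(b-E_j)=(d-E_j,E_j)\leq1.$$
The increments are integers, so $\Delta_j(a)\leq0$ or $\Delta_j(b-E_j)\geq0$. In
either case Lemma \ref{lem:shrink} replaces the rectangle by one with the thin
diagonal $d-E_j$, without changing the homotopy type of its intersection with
$S_N$.
\end{proof}

\subsection{The inclusion}
Choose $a\leq0\leq c$ in $L$ with $S_N=S_N(a,c)$. If $a\neq0$, Lemma
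\ref{lem:neg} gives $j$ with $m_j(a)<0$ and $\Delta_j(a)\leq0$. By Lemma
\ref{lem:shrink}(a), $S_N(a,c)$ deformation retracts onto $S_N(a+E_j,c)$, and
still $a+E_j\leq0$. After finitely many such steps we reach $S_N(0,c)=S_N^+$.

\subsection{The projection}\label{ss:proj}
For a subcomplex $K\subseteq\oS_N$ consider the subcomplex
$\widetilde K:=S_N^+\cap\phi^{-1}(K)$ of $S_N^+$. We prove, by induction on the
number of cubes of $K$, that
\begin{equation}\label{eq:K}
\phi:\widetilde K\to K\ \text{ is a homotopy equivalence.}
\end{equation}
This is clear if $K$ is empty. Otherwise let $Q$ be a cube of $K$ of maximal
dimension.

If $K=Q$, then $\widetilde K$ is the intersection of $S_N$ with the rectangle
$Q\times\prod_{j\in\sJ}[0,m_j(c)]$, whose diagonal is thin. For any vertex $\vi$
of $Q$ we have $x(\vi)\geq0$ and $\chi(x(\vi))=\ow(\vi)\leq N$, so
$x(\vi)\in\widetilde K$. Thus $\widetilde K$ is contractible by Proposition
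\ref{prop:key}, and \eqref{eq:K} holds.

If $K\neq Q$, write $K=K'\cup Q$, where $K'$ is obtained from $K$ by removing
the relative interior of $Q$. The complexes $K'$, $Q$ and $K'\cap Q$ have fewer
cubes than $K$, so they satisfy \eqref{eq:K}. Preimages respect unions and
intersections. Hence $K$ satisfies \eqref{eq:K} by the gluing theorem
\cite[\S\S 7.4--7.5]{Brown}: a map between CW complexes, each a union of two
subcomplexes, is a homotopy equivalence if it restricts to homotopy equivalences
between the corresponding subcomplexes and between their intersections. (For the
statement about cohomology, the Mayer--Vietoris sequence and the five lemma
suffice.)

Taking $K=\oS_N$, we see that $\phi:S_N^+\to\oS_N$ is a homotopy equivalence.
Both maps of Theorem \ref{th:red} commute with the inclusions of level $N-1$
into level $N$. So the induced isomorphisms
$H^q(S_N,\Z)\cong H^q(S_N^+,\Z)\cong H^q(\oS_N,\Z)$ commute with $U$, and the
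theorem is proved. \qed

\section{Applications. Vanishing and series}

\subsection{Vanishing}
A finite cubical complex in $\R^\nu$, $\nu\geq1$, has no cohomology in degrees
$q\geq\nu$. Hence $\bH^q(G,k)=0$ for $q\geq\nu\geq1$ and every characteristic
$k$. If $G$ is rational, we may take $\nu=0$, and every non--empty $S_N$ is
contractible.

\subsection{Lifting cubes}
Let $Q$ be a cube of $\oS_N$. Apply \eqref{eq:K} to $Q$ and to its boundary, and
subtract the Euler characteristics. This gives
\begin{equation}\label{eq:euler}
\sum_{P\subseteq S_N^+,\ \phi(P)=Q}(-1)^{\dim P}=(-1)^{\dim Q},
\end{equation}
where $P$ runs over cubes. In particular some cube of $S_N^+$ projects onto $Q$.
So the non--emptiness of the fibres, proved in \cite[\S 4.5]{LN} on the way to
the theorem, now follows from it.

\subsection{The reduced series}
Let $(l,I)$, for $l\in L$ and $I\subseteq\cJ$, be the cube
$l+\sum_{j\in I}[0,1]E_j$, and let $w(l,I)$ be its weight with respect to $\chi$.
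Define $(\vi,\oI)$ and $\ow(\vi,\oI)$ in the same way, and put
$$p(l)=\sum_{I\subseteq\cJ}(-1)^{|I|+1}w(l,I),\qquad
\overline p(\vi)=\sum_{\oI\subseteq\oJ}(-1)^{|\oI|+1}\ow(\vi,\oI).$$
By \cite{NSW}, $p(l)$ is the coefficient of $\mathbf t^{l+\lk}$ in the
topological Poincar\'e series of $G$. The next formula describes the reduction of
this series to the bad variables. In \cite[\S 5.3]{LN} it is derived from
intermediate steps of the original proof, so we show how to recover it.

\begin{corollary}
If $\nu\geq1$ and $\vi\in\Z^\nu_{\geq0}$, then
$\sum_{\phi(l)=\vi}p(l)=\overline p(\vi)$.
\end{corollary}

\begin{proof}
Let $\epsilon_N(l)$ be the sum of $(-1)^{|I|}$ over all $I$ with $w(l,I)\leq N$,
and define $\overline\epsilon_N(\vi)$ likewise. As $\sum_I(-1)^{|I|}=0$, we have
the finite sum $p(l)=\sum_N\epsilon_N(l)$; similarly
$\overline p(\vi)=\sum_N\overline\epsilon_N(\vi)$.

If $\Delta_j(l)\leq0$ for some $j$, then $w(l,I\cup\{j\})=w(l,I)$ for all
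$I\not\ni j$ by \eqref{eq:mono}, so every $\epsilon_N(l)$ vanishes. The remaining
$l$ satisfy $l+\lk\in\cS'$, and $l\geq0$ by Lemma \ref{lem:neg}. Only finitely
many of them lie over $\vi$, because $\cS'$ is generated as a monoid by the
columns of minus the inverse intersection matrix, all of whose entries are
positive. Summing \eqref{eq:euler} over the cubes $(\vi,\oI)$ of $\oS_N$ gives
$\sum_{\phi(l)=\vi}\epsilon_N(l)=\overline\epsilon_N(\vi)$. Now sum over $N$.
\end{proof}

\section{Example}

The bound on the width in Proposition \ref{prop:key} cannot be raised to two.
Let $G$ have a central vertex $E_0$ with $e_0=-1$, joined to three vertices
$E_1,E_2,E_3$ with Euler numbers $-2,-3,-7$; thus $M=\Sigma(2,3,7)$. Replacing
$e_0$ by $-3$ gives a rational graph, so we may take $\oJ=\{0\}$. Let
$k_r=k_{can}$ and $d=2E_0+E_1+E_2+E_3$. Then $(d-E_j,E_j)=2$ for all four
vertices, and $\chi(d)=0$ by \eqref{eq:sum}. The space $S_0(0,d)$ contains both
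$0$ and $d$, and $0$ is isolated in it because $\chi(E_j)=1$ for all $j$. Hence
it is disconnected.

\end{document}
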